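\documentclass[a4paper,aps,prd,10pt,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\def\a{\widetilde{\alpha}}
\def\Q{{\cal Q}}
\def\E{{\cal E}}
\def\Z{{\cal Z}}
\def\Ct{\widetilde{C}}
\def\tr{\operatorname{tr}}
\def\adj{\operatorname{adj}}

\begin{document}
\title{Generalized BTZ black holes and their uniqueness in the covariant $3D$ Einstein-Lovelock gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Konoplya and Zhidenko obtained charged BTZ-like metrics with Lovelock corrections of any order by a formal limit $D\to3$. Of their three classes, $\kappa=0,\pm1$, only the first has been known to solve the covariant scalar-tensor form of the theory. We show that all three do, at every order and for every charge, once the scalar field depends on the angle. We then prove a Birkhoff theorem which needs no ansatz for the scalar. If the metric is circularly symmetric and the scalar is not, then, apart from degenerate cases, the metric is a Konoplya-Zhidenko metric, a BTZ metric, a direct product, or a member of a second family. We integrate this family in vacuum and find that it contains asymptotically anti-de Sitter black holes. Finally, we show that every analytic stationary axisymmetric black hole of the shift-symmetric theory with a regular bifurcate horizon is a boost of one of these static solutions. The last result also holds for infinite towers of corrections.
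\end{abstract}

\maketitle

\section{Introduction}
The Ba\~nados-Teitelboim-Zanelli (BTZ) black hole \cite{BTZ} is the standard setting in which questions about black holes can be answered exactly, so it is natural to ask how higher curvature terms deform it. Konoplya and Zhidenko \cite{KZ} applied the rescaling of couplings proposed in \cite{GL} to the Lovelock theory \cite{Lovelock} and took the limit $D\to3$ of its static solutions. Their result is
\begin{equation}\label{KZ}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\theta^2,\qquad f=\kappa-r^2\psi(r),\qquad r^2P(\psi)=\mu+\frac{\Q^2}{2}\ln r,
\end{equation}
where $\Q$ is the electric charge, $\mu$ is a constant, $\kappa=0,\pm1$ is inherited from the curvature of the higher-dimensional horizon, and
\begin{equation}\label{P}
P(\psi)=-\Lambda+\psi+\sum_{j=2}^{m}\a_j\psi^j .
\end{equation}
The cases $\kappa=\pm1$ include asymptotically flat and de Sitter black holes, which are absent in the three-dimensional Einstein theory.

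A limit of solutions does not define a theory. Covariant regularizations lead to scalar-tensor actions \cite{LP,Kob,FCCM}, which were studied in three dimensions at the Gauss-Bonnet order in \cite{HKMP,ML}, at the cubic order in \cite{AOS}, and at all orders in \cite{Fer} (see also \cite{Col}). They reproduce (\ref{KZ}) for $\kappa=0$, with the scalar $\phi=\ln r$. Hennigar, Kubiz\v{n}\'ak, Mann and Pollack \cite{HKMP} found that a radial scalar does not support the metrics with $\kappa=\pm1$, and left open whether another profile or another action would. The question of a suitable action closes Ref.~\cite{KZ}. Metrics of a similar form with an additional integration constant have been found at the Gauss-Bonnet order in a different, vector-tensor, theory \cite{AMU}.

The known uniqueness results rely on special scalar profiles. The Birkhoff-type theorem of \cite{Fer} assumes $\phi=\ln r$. Suryaatmadja \cite{Sur} classified the static, uncharged, asymptotically anti-de Sitter (AdS) Gauss-Bonnet black holes whose scalar is linear in time. Rotating solutions have been generated by boosts \cite{HKM,Fer}, and whether there are others is listed as an open question in \cite{Ozs}.

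Here we will show that (\ref{KZ}) solves the scalar-tensor field equations at any order, with
\begin{equation}\label{profiles}
e^{\phi}=r\,e^{\theta}\quad(\kappa=-1),\qquad e^{\phi}=r\,|\cos\theta|\quad(\kappa=1).
\end{equation}
The first profile belongs to the shift-symmetric theory of \cite{HKMP,Fer}, with no modification. The second belongs to its version with a positively curved internal space. We will then determine the circularly symmetric geometries, static or not, which can carry an angle-dependent scalar, and the rotating black holes with a regular bifurcate horizon.

Several ingredients are taken from earlier work. The action comes from the Kaluza-Klein limit of \cite{LP,Kob}. The Gauss-Bonnet equations with a flat internal space were written in terms of the tensor $C$ used below in \cite{Sur}, and the uncharged Gauss-Bonnet member of our second family is a double Wick rotation of the solution found there. Scalars linear in the angle were used in other three-dimensional theories in \cite{BCMV,BLMV}.

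The paper is arranged as follows. In Sec.~\ref{sec:eq} we derive the field equations at all orders in a closed form. In Sec.~\ref{sec:static} we show that they admit (\ref{KZ}). Section~\ref{sec:birk} contains the Birkhoff theorem, Sec.~\ref{sec:second} the black holes of the second family, and Sec.~\ref{sec:rot} the rotating case. The limits of these results are discussed in the Conclusions.

\section{Field equations of the three-dimensional Lovelock gravity}\label{sec:eq}
In $D=3+p>2m$ dimensions we take the Lovelock Lagrangian with the normalization of \cite{KZ},
\begin{equation}
L=\sum_{j=0}^m\a_j\frac{(D-2j-1)!}{(D-3)!}L_j(R),\qquad
L_j(R)=\frac1{2^j}\,\delta^{A_1B_1\ldots A_jB_j}_{C_1D_1\ldots C_jD_j}R_{A_1B_1}{}^{C_1D_1}\cdots R_{A_jB_j}{}^{C_jD_j},
\end{equation}
where $\a_0=-\Lambda$ and $\a_1=1$. Its variation is $\delta(\sqrt{-g}L)=\frac12\sqrt{-g}\,E^{AB}\delta g_{AB}$ up to a divergence. The tensor $E^A_B$ is the same sum with $L_j$ replaced by $E_j$, in which the Kronecker symbol has an extra pair of free indices.

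We reduce on the metric $g_{\mu\nu}dx^\mu dx^\nu+u^2d\Sigma_p^2$, where $d\Sigma_p^2$ is a compact space of constant curvature $\lambda$ and $\phi=\ln|u|$. Define the three-dimensional quantities
\begin{equation}\label{defs}
\psi=\frac{\lambda-(\nabla u)^2}{u^2},\qquad C^\mu_\nu=-\frac{\nabla^\mu\nabla_\nu u}{u}-\psi\,\delta^\mu_\nu,\qquad Z^\mu_\nu=-G^\mu_\nu-\psi\,\delta^\mu_\nu .
\end{equation}
Let $\Ct$ be the adjugate of $C$, so that $C\Ct=\det C$. Differentiation of $\psi$ gives the identity
\begin{equation}\label{id}
C^\mu_\nu\nabla^\nu\phi=\tfrac12\nabla^\mu\psi .
\end{equation}

Write the $D$-dimensional curvature as $R=\psi\delta+\Z$, where $\psi\delta$ is the tensor of constant curvature $\psi$. Then $\Z$ vanishes on internal planes and equals $C$ on mixed planes. On a plane of the three-dimensional spacetime it equals the component of $Z$ along the normal to the plane. Contracting the Kronecker symbols in the binomial expansion, we find
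\begin{equation}\label{expand}
L=\sum_l\frac{h_D^{(l)}(\psi)}{l!}\frac{(D-2l)!}{(D-3)!}L_l(\Z),\qquad
E=\sum_l\frac{P^{(l)}(\psi)}{l!}\frac{(D-2l-1)!}{(D-3)!}E_l(\Z),\qquad h_D=\sum_j\frac{\a_j\psi^j}{D-2j}.
\end{equation}

For diagonal $C$ and $Z$ one has $L_l(\Z)=2^l\,l!\,M_l$, where $M_l$ is the sum, over all sets of $l$ disjoint coordinate planes, of the product of the values of $\Z$ on these planes. The component $(E_l)^A_A$ (no sum) is given by the same rule with the planes that avoid $A$. Counting the sets, we obtain
\begin{equation}
\begin{array}{llll}
L:& M_1=\tr Z+p\tr C,\quad& M_2=p\tr CZ+p(p-1)\tr\Ct,\quad& M_3=p(p-1)(p-2)\det C,\\[3pt]
E^\mu_\nu:& M_1=Z+p(\tr C-C),& M_2=p(p-1)\Ct,& M_3=0,
\end{array}
\end{equation}
and $M_l=0$ for $l>3$. For an internal component $E^i_i$ one replaces $p$ by $p-1$ in the first line. Every term is either a polynomial in $C$ alone or has degree at most one in each of $C$ and $Z$, so covariance extends these formulas to arbitrary $C$ and $Z$.

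The variation of the reduced density $\sqrt{-g}\,u^pL$ is $\sqrt{-g}\,u^p\left(\frac12E^{\mu\nu}\delta g_{\mu\nu}+pE^i_i\,\delta\phi\right)$, with no sum over $i$. This holds for all large integers $p$. After division by $u^p$ it is an identity between rational functions of $p$ which are regular at $p=0$, so it holds at $p=0$ as well. Adding the Maxwell term, we arrive at the action
\begin{equation}\label{action}
S=\int d^3x\sqrt{-g}\left[6h+2h'\tr Z+4h''(\tr CZ-\tr\Ct)+8h'''\det C-\tfrac14F_{\mu\nu}F^{\mu\nu}\right],
\end{equation}
where $h=h_3$ and primes denote $d/d\psi$. Its field equations are $\nabla_\mu F^{\mu\nu}=0$ and
\begin{eqnarray}
\E^\mu_\nu&\equiv&P\,\delta^\mu_\nu+P'Z^\mu_\nu+2P''\Ct^\mu_\nu+\tfrac12F^{\mu\sigma}F_{\nu\sigma}-\tfrac18F^{\rho\sigma}F_{\rho\sigma}\,\delta^\mu_\nu=0,\label{Eg}\\
\E_\phi&\equiv&P''(\tr CZ-2\tr\Ct)+2P'''\det C=0 .\label{Ephi}
\end{eqnarray}
They are of second order. When the Maxwell equation holds, they are related by the Bianchi identity $\nabla_\mu\E^\mu_\nu=2\E_\phi\nabla_\nu\phi$.

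For $\lambda=0$ the action depends on the scalar only through $d\phi$. Integration by parts brings it to the Horndeski form with $G_2=2(P-\psi P')$, $G_3=2(P'-1)$ and $G_4=h'$, which is the theory of \cite{Fer,Ozs}. For $m=2$ it is the theory of \cite{HKMP} with $\alpha=-\a_2$. Since (\ref{action})--(\ref{Ephi}) are linear in $P$, they also apply to resummed infinite towers, for which $P$ is an analytic function and $3h-2\psi h'=P$.

\section{Static solutions for arbitrary $\kappa$}\label{sec:static}
Take the metric (\ref{KZ}) with any real $\kappa$, the radial electric field $\Q/r$, and
\begin{equation}\label{U}
u=r\,U(\theta),\qquad U_{\theta\theta}=-\kappa U,\qquad U_\theta^2+\kappa U^2=\lambda .
\end{equation}
Then $(\nabla u)^2=fU^2+U_\theta^2$, and the invariant $\psi$ of (\ref{defs}) equals $(\kappa-f)/r^2$, which is the function $\psi$ of (\ref{KZ}). The Hessian of $u$ is diagonal, with the eigenvalues $Uf_r/2$, $Uf_r/2$ and $-\psi u$. Thus, in the coordinates $(t,r,\theta)$,
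\begin{equation}
C=\frac{r\psi_r}{2}\operatorname{diag}(1,1,0),\qquad
Z=\operatorname{diag}\left(\frac{r\psi_r}2,\ \frac{r\psi_r}2,\ 2r\psi_r+\frac{r^2\psi_{rr}}2\right).
\end{equation}
We see that $\det C=0$ and $\tr CZ=2\tr\Ct$, so (\ref{Ephi}) is satisfied. The nonzero components of (\ref{Eg}) are
\begin{equation}
\E^t_t=\E^r_r=\frac{(r^2P)_r}{2r}-\frac{\Q^2}{4r^2},\qquad \E^\theta_\theta=\frac{(r^2P)_{rr}}2+\frac{\Q^2}{4r^2},
\end{equation}
and both vanish by the last relation in (\ref{KZ}). Therefore, \emph{every branch of (\ref{KZ}), for any couplings and any charge, is an exact solution of the theory (\ref{action}) with the scalar (\ref{U}).} Let us now take $\theta$ to have the period $2\pi$.

For $\kappa=-q^2\le0$ we choose $\lambda=0$ and $\phi=\ln r+q\theta$. The one-form $d\phi$, which is all that enters the action, is single-valued, circularly symmetric and smooth across the horizons. The winding $q$ is a free parameter, and $q=1$ gives $\kappa=-1$. For example, the standard Gauss-Bonnet theory of \cite{HKMP} with $\Lambda=0$ and $\a_2<0$ has the vacuum solution
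\begin{equation}
f=-q^2+\frac{r^2}{2\a_2}\left(1-\sqrt{1+\frac{4\a_2\mu}{r^2}}\right),\qquad \mu=-q^2+\frac{\a_2q^4}{r_H^2},\qquad\phi=\ln r+q\theta .
\end{equation}
It has a horizon at $r=r_H$, and $f\to|\a_2|q^4/r_H^2$ at infinity. This is the asymptotically flat solution of \cite{KZ}.

For $\kappa=1$ we choose $\lambda=1$ and $u=r\cos\theta$. The field $u$ is smooth and single-valued, but it vanishes at $\theta=\pm\pi/2$, where the internal sphere shrinks to a point and $\phi$ diverges. The quantities $\psi$, $C$ and the Lagrangian do not depend on $\theta$ and continue analytically through these surfaces. Equations (\ref{Eg}) and (\ref{Ephi}), together with (\ref{defs}) multiplied by the appropriate powers of $u$, hold there too.

The zeros of $u$ can be removed by enlarging the theory. Put $\lambda=0$, let $\phi=\phi_1+i\phi_2$ with $\phi_2$ an angular variable, and take $\operatorname{Re}S$ as the action. This is a real two-scalar theory with the second-order equations $\operatorname{Re}\E^\mu_\nu=0$ and $\E_\phi=0$. The above calculation applies to $U=e^{i\theta}$, so the nowhere vanishing vortex $u=re^{i\theta}$ supports $\kappa=1$, and this one theory contains all three classes of \cite{KZ}. We do not claim that it is free of ghosts. In the rest of the paper $u$ is real.

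\section{Birkhoff theorem}\label{sec:birk}
Consider a general nonrotating circularly symmetric metric with a radial electric field $\Q/r$,
\begin{equation}\label{warp}
ds^2=g_{ab}(x)\,dx^adx^b+r(x)^2d\theta^2,\qquad a,b=0,1,
\end{equation}
and introduce the notation
\begin{equation}
\varepsilon=\frac{\Q^2}{4r^2},\qquad P_\pm=P\pm\varepsilon,\qquad T_\pm=\frac{P_\pm}{P'},\qquad T=\frac{P}{P'} .
\end{equation}
We prove the following statement.

\emph{Let $\lambda$ be arbitrary, and let $P$ be a polynomial of degree $m\ge2$ which is not of the form $\alpha(\psi-\psi_0)^2$. Let a smooth solution have the form (\ref{warp}), with any scalar $u(x,\theta)$ such that $u\neq0$, $u_\theta\ne0$ and $P'(\psi)\ne0$. Then, on a dense open set, the metric is locally one of the following:}
\begin{enumerate}
\item[(I)] \emph{the metric (\ref{KZ}), with a real constant $\kappa$;}
\item[(II)] \emph{the metric}
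\begin{equation}\label{II}
ds^2=-\zeta\,dt^2+\frac{d\zeta^2}{4\zeta W}+r^2d\theta^2,
\end{equation}
\emph{where $W$, $r$ and $\psi$ are functions of $\zeta$ which obey, for a constant $\kappa$,}
\begin{equation}\label{IIeq}
W_\zeta=T_+-\psi,\qquad 2W(\ln r)_\zeta=T_--\psi,\qquad \frac{\kappa}{r^2}=\psi+\frac{\zeta\psi^2}{W};
\end{equation}
\item[(III)] \emph{a charged BTZ metric with renormalized constants, a space of constant curvature, or the product of a two-dimensional space of constant curvature and a circle.}
\end{enumerate}
\emph{In each case the metric has a second Killing vector.}

The excluded polynomial is the Gauss-Bonnet theory with $1+4\a_2\Lambda=0$. In the proof we work in neighborhoods where each quantity under consideration vanishes either identically or nowhere. Such neighborhoods cover a dense open set.

In this section $\nabla$ is the derivative of $g_{ab}$, $K$ is its Gaussian curvature, and $N_{ab}=-\nabla_a\nabla_br/r$. With a unit vector in the angular direction, the tensor $C$ has the blocks
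\begin{equation}\label{blocks}
c_{ab}=-\frac{\nabla_a\nabla_bu}{u}-\psi g_{ab},\qquad k_a=-\frac1u\nabla_a\frac{u_\theta}{r},\qquad z=-\frac1u\left(\frac{u_{\theta\theta}}{r^2}+\frac{\nabla r\cdot\nabla u}{r}\right)-\psi .
\end{equation}
The corresponding blocks of $\Ct$ are $\adj(zc-k\otimes k)$, $-\adj(c)k$ and $\det c$. Those of $Z$ are $\adj N-\psi$, $0$ and $K-\psi$. The adjugate is a linear involution of $2\times2$ matrices, so (\ref{Eg}) is equivalent to
\begin{eqnarray}
P'(N-\psi)+P_-+2P''(zc-k\otimes k)&=&0,\label{a}\\
P''\adj(c)\,k&=&0,\label{b}\\
P'(K-\psi)+P_++2P''\det c&=&0.\label{c}
\end{eqnarray}

We will use a standard fact about the case $N_{ab}=ng_{ab}$. The Ricci identity then gives $\nabla(rn)=K\nabla r$, and $f=(\nabla r)^2$ obeys $\nabla f=-2rn\nabla r$. If $f\ne0$, the two-metric is $-f\,dt^2+dr^2/f$ with $f=f(r)$. If $\nabla r$ is null and nonzero, then $n=K=0$ and the spacetime is flat.

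We first suppose that $\psi$ is not constant, so that we may take $P(\psi)\neq0$ and $P''(\psi)\ne0$.

\subsection{The branch $k=0$}\label{sec:k0}
Here $u=rU(\theta)+V(x)$, and the angular component of (\ref{id}) reads $\psi_\theta=2z\phi_\theta$.

If $\psi_\theta=0$, then $z=0$, that is,
$$U_{\theta\theta}+(f+\psi r^2)U+\nabla r\cdot\nabla V+\psi rV=0,\qquad f=(\nabla r)^2 .$$
Since $U$ is not constant, $f+\psi r^2$ is a constant $\kappa$. Equation (\ref{a}) gives $N=(\psi-T_-)g$, hence $\nabla f=2r(T_--\psi)\nabla r$. Substituting $f=\kappa-\psi r^2$, we find $\nabla(r^2P)=\frac12\Q^2\nabla\ln r$. In particular, $r$ is not constant, and the metric is of type (I) or flat.

Now let $\psi_\theta\ne0$. We will show that the metric is of type (III). At fixed $x$ we use $u$ as a coordinate in place of $\theta$, so that $2z=u\psi_u$. We have $c=N-\psi-S/u$, where $S_{ab}=\nabla_a\nabla_bV+VN_{ab}$ does not depend on $\theta$. Equation (\ref{a}) becomes $\partial_u[u(P'c+P_-)]=0$, whence
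\begin{equation}\label{star}
u\,[P'(N-\psi)+P_-]=B+P'S
\end{equation}
for some tensor $B_{ab}(x)$. Let $n$, $b$ and $s$ be half the traces of $N$, $B$ and $S$. At fixed $x$ the value of $\psi$ runs through an interval, so every polynomial relation for $\psi$ is an identity. Note that $P'(n-\psi)+P_-$ has degree $m$ and the leading coefficient $(1-m)\a_m$.

Suppose that $N$ has a nonzero traceless part. The traceless part of (\ref{star}) gives $u=u_0+\beta/P'$, with $u_0$ and $\beta\ne0$ independent of $\theta$. Its trace then becomes
$$(u_0P'+\beta)\,[P'(n-\psi)+P_-]=P'(b+sP').$$
Comparison of the degrees gives $u_0=0$ and $m=2$. Thus $P'$ divides $P_-$, and $P(\psi_0)=\varepsilon$ at the root $\psi_0$ of $P'$. For $\Q=0$ this is the excluded polynomial. For $\Q\ne0$ it makes $r$ constant and $N=0$, a contradiction.

Hence $N=ng$. Since $P'$ varies with $\theta$, equation (\ref{star}) shows that $S=sg$ as well, and that $b$ and $s$ do not both vanish. Eliminating $u$, we get $c=g\,[b(n-\psi)-sP_-]/(b+sP')$, and (\ref{c}) becomes
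\begin{equation}\label{poly}
[P'(K-\psi)+P_+]\,(b+sP')^2+2P''\,[b(n-\psi)-sP_-]^2=0 .
\end{equation}
The leading coefficient is $(m-1)(2m-1)\a_mb^2$ if $s=0$, and $m(m-1)(2-m)\a_m^3s^2$ otherwise. Therefore $s\ne0$ and $m=2$. Write $P=\a_2(y^2+A)$, where $y=\psi-\psi_0$ and $A\ne0$, and put $K_0=K-\psi_0$, $n_0=n-\psi_0$, $b_0=b/(\a_2s)$, $\varepsilon_0=\varepsilon/\a_2$. Then (\ref{poly}) reads
$$(y^2-2K_0y-A-\varepsilon_0)(2y+b_0)^2=4\,(y^2+b_0y-b_0n_0+A-\varepsilon_0)^2 .$$
The quadratic on the right vanishes at $y=-b_0/2$, so it equals $(y+b_0/2)^2$. The first factor on the left must then equal $(y+b_0/2)^2$ too. This gives
\begin{equation}\label{Kn}
K_0^2=-A-\varepsilon_0,\qquad K_0n_0=-A .
\end{equation}
If $\Q=0$, then $K=n$ is constant and the spacetime has constant curvature. If $r$ is constant, so is $K$, and we have a product. In the remaining case, substitution of (\ref{Kn}) into $d(rn)/dr=K$ gives $\varepsilon_0^2=0$, a contradiction.

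\subsection{The branch $k\ne0$}\label{sec:k1}
By (\ref{b}), $c$ is proportional to $k\otimes k$, so $\det c=\det C=0$. Equation (\ref{c}) is then a polynomial equation of degree $m$ for $\psi$ whose coefficients do not depend on $\theta$. Hence $\psi_\theta=0$.

Put $\sigma=\ln|u_\theta/r|$. Then $k=-(\phi_\theta/r)\nabla\sigma$ and $c=\nu\,\nabla\sigma\otimes\nabla\sigma$ for some function $\nu$. The two parts of (\ref{id}) give
\begin{equation}\label{zc}
z=\nabla\sigma\cdot\nabla\phi,\qquad zc-k\otimes k=\tfrac12\nabla\sigma\otimes\nabla\psi ,
\end{equation}
and (\ref{a}) becomes
\begin{equation}\label{N}
N=(\psi-T_-)g-\nabla\sigma\otimes\nabla\ln|P'| .
\end{equation}
It follows that $\nabla\sigma$ does not depend on $\theta$, and therefore $u=e^{\chi(x)}U(\theta)+V(x)$. Dropping a function of $\theta$, we set $\sigma=\chi-\ln r$ from now on. By the symmetry of (\ref{N}), $\psi$ is a function of $\sigma$.

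Divide the relation $\psi u^2+(\nabla u)^2+e^{2\sigma}U_\theta^2=\lambda$ by $e^{2\sigma}$ and differentiate it with respect to $x$. The result is a quadratic in $U$ which vanishes identically. Its leading coefficient gives
\begin{equation}\label{kap}
\psi+(\nabla\chi)^2=\kappa\omega,\qquad\omega\equiv r^{-2},
\end{equation}
with a constant $\kappa$. The quantities $uc$ and $uz$ are affine in $U$. Taking the coefficients of $e^\chi U$, we define $\nu_0(x)$ and $z_0(x)$ by
\begin{equation}\label{chi}
\nabla_a\nabla_b\chi+\chi_a\chi_b+\psi g_{ab}=-\nu_0\sigma_a\sigma_b,\qquad z_0=\nabla\sigma\cdot\nabla\chi ,
\end{equation}
where $\chi_a=\nabla_a\chi$ and $\sigma_a=\nabla_a\sigma$. Let $X=(\nabla\sigma)^2$ and $y_0=\nu_0X$. We now derive three algebraic relations for $y_0$ and $z_0$.

First, subtracting the Hessian of $\ln r$, given by (\ref{N}), from that of $\chi$, we obtain
\begin{equation}\label{sig}
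\nabla_a\nabla_b\sigma=-T_-g_{ab}-\left(\nu_0+\partial_\sigma\ln|P'|\right)\sigma_a\sigma_b-\chi_a\sigma_b-\sigma_a\nabla_b\ln r .
\end{equation}
Contraction with $\sigma^a$ gives
$$\nabla(r^2X)=-2r^2\left(T_-+y_0+z_0+X\partial_\sigma\ln|P'|\right)\nabla\sigma .$$
Thus $Y=r^2X$ is a function of $\sigma$, and
\begin{equation}\label{sum}
y_0+z_0=-T_--\omega\left(\tfrac12Y_\sigma+Y\partial_\sigma\ln|P'|\right).
\end{equation}
Second, the gradient of (\ref{kap}), evaluated with (\ref{chi}), gives $\nu_0z_0=\frac12\psi_\sigma-\kappa\omega$, so that
\begin{equation}\label{prod}
y_0z_0=\omega Y\left(\tfrac12\psi_\sigma-\kappa\omega\right).
\end{equation}
Third, (\ref{Eg}) and $\det C=0$ imply $\tr CZ=-T_-\tr c-T_+z$, while (\ref{zc}) implies $\tr\Ct=\frac12X\psi_\sigma$. We substitute these into (\ref{Ephi}), multiply by $u$ and take the coefficient of $e^\chi U$. The result is $T_-y_0+T_+z_0+X\psi_\sigma=0$, or
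\begin{equation}\label{diff}
T(y_0+z_0)+\omega Y\psi_\sigma=\frac{\Q^2\omega}{4P'}\,(y_0-z_0).
\end{equation}

Square (\ref{diff}) and use (\ref{sum}) and (\ref{prod}). We obtain a polynomial equation for $\omega$ whose coefficients depend only on $\sigma$ and whose constant term is $T^4\ne0$. Consequently, \emph{$r$ is a function of $\sigma$}, and so are $\chi$ and $X$.

If $X$ vanished, all these gradients would be null and parallel. Then $y_0=z_0=0$, and (\ref{kap}) and (\ref{sum}) would give $P(\kappa\omega)=\Q^2\omega/4$ on an interval, with $\kappa\neq0$. This is impossible for $m\geq2$. Hence $X\ne0$, and the two-metric can be written as $d\sigma^2/X-\zeta(\sigma,t)\,dt^2$. The $tt$ components of (\ref{sig}) and (\ref{chi}) are
\begin{equation}
\tfrac12\nabla\sigma\cdot\nabla\ln|\zeta|=-T_-,\qquad\tfrac12\nabla\chi\cdot\nabla\ln|\zeta|=-\psi .
\end{equation}
By the first equation $\zeta$ factorizes, and a redefinition of $t$ makes it a function of $\sigma$. By the second it is not constant. Taking $\zeta$ as a coordinate, we arrive at (\ref{II}), with $K=-W_\zeta$ and
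\begin{equation}\label{chiz}
\chi_\zeta=-\frac{\psi}{2W}.
\end{equation}
The three equations (\ref{IIeq}) are now (\ref{c}), the $tt$ component of (\ref{N}), and (\ref{kap}).

\subsection{Constant $\psi$}\label{sec:const}
In this case the last term of (\ref{a}) vanishes. Indeed, either $P''(\psi)=0$, or $k=0$ and $z=0$ as in Sec.~\ref{sec:k0}, or (\ref{zc}) applies. Thus $N=(\psi-T_-)g$. If $r$ is not constant, the spacetime is flat or has the charged BTZ form with
$$f=(T-\psi)r^2-\frac{\Q^2}{2P'}\ln r+{\rm const}.$$
Let $r$ be constant. If $P''\det c=0$, then $K$ is constant by (\ref{c}). Otherwise (\ref{b}) gives $k=0$ and (\ref{id}) gives $\nabla_au=0$, so that $c=-\psi g$ and $K$ is again constant. The metric is of type (III), which completes the proof.

\section{Black holes of the second family}\label{sec:second}
Every solution of (\ref{IIeq}) with $\kappa=-q^2<0$ solves the theory with $\lambda=0$, with the scalar $\phi=q\theta+\chi(\zeta)$ given by (\ref{chiz}). Indeed, the last equation of (\ref{IIeq}) states that $\psi=-(\nabla\phi)^2$, and (\ref{chiz}) states that $C$ annihilates $\partial_t$. Hence (\ref{b}) holds and $\det c=0$. The first two equations of (\ref{IIeq}) are then $\E^\theta_\theta=0$ and $\E^\zeta_\zeta=0$. The angular component of the Bianchi identity gives $q\E_\phi=0$, and its radial component gives $\E^t_t=0$.

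For $\Q=0$ the system can be integrated at any order. Its first two equations show that $W/r^2$ is constant, and we rescale $t$ so that $W=r^2$. The third gives $r^2=\kappa/\psi-\zeta\psi$, after which the first becomes $d(\zeta P)=-\kappa P'd\psi/\psi^2$. Let $\kappa=-q^2$, and let $\psi_H=-q^2/r_H^2$ be the value of $\psi$ at $\zeta=0$. Then
\begin{equation}\label{IIsol}
ds^2=-\zeta\,dt^2+\frac{d\zeta^2}{4\zeta r^2}+r^2d\theta^2,\qquad r^2=-\frac{q^2}{\psi}-\zeta\psi,\qquad
\zeta=\frac{q^2}{P(\psi)}\int_{\psi_H}^{\psi}\frac{P'(s)}{s^2}\,ds .
\end{equation}
The integral is elementary for polynomial $P$. In the Gauss-Bonnet theory it equals $1/\psi_H-1/\psi+2\a_2\ln(\psi/\psi_H)$, and one recovers the double Wick rotation of the solution of \cite{Sur}.

Suppose that $P'>0$ on $[\psi_H,0]$ and that
\begin{equation}\label{cond}
|\psi_H|\max_{[\psi_H,0]}P'<4P(\psi_H).
\end{equation}
For $\Lambda<0$ both conditions hold whenever $|q|/r_H$ is small enough. Put $\eta=\zeta\psi^2/q^2$. For $\psi_H\le\psi<0$ we have
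$$0\le\eta\le\frac{\max P'}{P(\psi_H)}\,|\psi|\left(1-\frac{\psi}{\psi_H}\right)<1,\qquad
\frac{d\zeta}{d\psi}=\frac{q^2P'(1-\eta)}{P\psi^2}>0,\qquad r^2=\frac{q^2(1+\eta)}{|\psi|}>0 .$$
As $\psi\to0$, we find $\zeta\simeq q^2/(\Lambda\psi)\to\infty$ and $r^2/\zeta\to|\Lambda|$. Thus $\psi$, $r$ and $\chi$ are analytic for all $\zeta\ge0$. The solution has a regular bifurcate horizon at $\zeta=0$ and a nonsingular exterior, which is asymptotically AdS with the bare cosmological constant $\Lambda$.

These black holes differ from those of types (I) and (III). By (\ref{Eg}), their Einstein tensor has a simple eigenvalue with the timelike eigenvector $\partial_t$, and a double eigenvalue on the spatial plane. For the other two types the double eigenvalue belongs to a Lorentzian plane.

\section{Rotating black holes}\label{sec:rot}
Any of the static solutions above acquires rotation under the substitution $t\to t+j\theta$, with $j$ constant and the period of $\theta$ unchanged. Up to a linear change of the coordinates $(t,\theta)$, this is the boost used in \cite{HKM,Fer}. For (\ref{KZ}) it gives
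\begin{equation}
ds^2=-f\,(dt+j\,d\theta)^2+\frac{dr^2}{f}+r^2d\theta^2,\qquad u=rU(\theta).
\end{equation}
We now show that the shift-symmetric theory has no other rotating black holes with a regular bifurcate horizon.

\emph{Let $\lambda=0$, let $P$ be any nonlinear analytic function, and let $P'(\psi)\ne0$ on the solution. Suppose that the metric, $F$ and $d\phi$ are analytic and invariant under two commuting Killing vectors with two-dimensional orbits. Suppose also that one of them vanishes on a spacelike circle, the bifurcation surface of a nondegenerate horizon, where all these fields are regular. Then the solution is a boost of a static one, with $\phi=\chi(\rho)+q\theta$, where $\rho$ is the distance from the circle. The static metric is of type (I) with $\kappa=-q^2$ and $\chi=\ln r$, of type (II) with $\kappa=-q^2\neq0$, or of type (III).}

By analyticity it suffices to work near the horizon. In Gaussian coordinates
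$$ds^2=d\rho^2+\gamma_{AB}(\rho)\,dx^Adx^B,\qquad x^A=(t,\theta),$$
where $\partial_t$ vanishes on the circle and $\partial_\theta$ is tangent to it. Regularity implies $\gamma_{tt}=O(\rho^2)$, $\gamma_{t\theta}=O(\rho^2)$ and $\sqrt{-\gamma}\sim\rho$. The invariance of $d\phi$ makes $\partial_A\phi$ constant, and $\partial_t\phi=0$ on the circle, so $\phi=\chi(\rho)+q\theta$. In the same way, the Maxwell equations make $F_{t\theta}$ and $\sqrt{-\gamma}F^{\rho\theta}$ constant, and both vanish at $\rho=0$. The Maxwell field therefore does not contribute to $\E^\theta_t$.

Let a dot denote $d/d\rho$, and put $H=\frac12\gamma^{-1}\dot\gamma$. Then
$$Z^\theta_t=\frac{\partial_\rho(\sqrt{-\gamma}\,H^\theta_t)}{\sqrt{-\gamma}},\qquad C^\theta_t=-\dot\chi H^\theta_t,\qquad C^\rho_t=qH^\theta_t .$$
Using the radial component of (\ref{id}), we find
$$\Ct^\theta_t=C^\theta_\rho C^\rho_t-C^\rho_\rho C^\theta_t=H^\theta_t\left(qC^\theta_\rho+\dot\chi\,C^\rho_\rho\right)=\tfrac12\dot\psi\,H^\theta_t .$$
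The equation $\E^\theta_t=0$ is thus a conservation law,
\begin{equation}
\sqrt{-\gamma}\,P'H^\theta_t={\rm const},\qquad H^\theta_t=\frac{\gamma_{tt}\dot\gamma_{t\theta}-\gamma_{t\theta}\dot\gamma_{tt}}{2\det\gamma}.
\end{equation}
The conserved quantity tends to zero as $\rho\to0$. Hence $\gamma_{t\theta}/\gamma_{tt}$ is a constant $j$. With $t+j\theta$ as the new time, the metric becomes $d\rho^2-R^2dt^2+r^2d\theta^2$, the electric field is radial, and the scalar is unchanged. Put $H_t=\dot R/R$ and $H_\theta=\dot r/r$.

If $P''(\psi)$ vanishes identically on the solution, then $\psi$ is constant and (\ref{Eg}) is the Einstein-Maxwell equation with renormalized constants. The metric is then of type (III), so we assume that $P''(\psi)\not\equiv0$.

For $q\ne0$, equation (\ref{b}) reads
\begin{equation}
(H_\theta-\dot\chi)(\dot\chi H_t+\psi)=0 .
\end{equation}
If the first factor vanishes, then $\chi=\ln r$ up to a constant, $k=z=0$ and $(\nabla r)^2+\psi r^2=-q^2$. Equation (\ref{a}) integrates to (\ref{KZ}) as in Sec.~\ref{sec:k0}, or gives a product if $r$ is constant. If the second factor vanishes, then (\ref{chiz}) holds with $\zeta=R^2$, and (\ref{IIeq}) follows from (\ref{c}), (\ref{a}) and the definition of $\psi$. Neither step requires $P$ to be a polynomial.

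For $q=0$ we have $\psi=-\dot\chi^2$ and, in the coordinates $(\rho,t,\theta)$,
$$C=-\operatorname{diag}\left(\ddot\chi,\ \dot\chi(H_t-\dot\chi),\ \dot\chi(H_\theta-\dot\chi)\right),\qquad
Z=\dot\chi^2-\operatorname{diag}\left(H_tH_\theta,\ \dot H_\theta+H_\theta^2,\ \dot H_t+H_t^2\right).$$
Substitution into (\ref{Ephi}) gives
\begin{equation}
\E_\phi=\frac1{Rr}\frac{d}{d\rho}\left[Rr\,P''\,\dot\chi\,(H_t-\dot\chi)(H_\theta-\dot\chi)\right].
\end{equation}
At the horizon $R\sim\rho$, $H_t\sim1/\rho$ and $\dot\chi=O(\rho)$, so the expression in square brackets is zero there, and hence everywhere. The factor $H_t-\dot\chi$ does not vanish near the horizon. Therefore either $\dot\chi=0$, which gives the Einstein-Maxwell equations, or $\dot\chi=H_\theta$, which gives (\ref{KZ}) with $\kappa=0$. This completes the proof.

In particular, when $\phi$ is single-valued, the boosted $\kappa=0$ solutions and those of the Einstein-Maxwell theory are the only black holes with a regular bifurcate horizon. Within this class, the question raised in \cite{Ozs} has a negative answer.

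\section{Conclusions}
The metrics of \cite{KZ} with $\kappa=\pm1$ are exact solutions of a covariant second-order theory at every Lovelock order. The obstruction found in \cite{HKMP} is due to the radial ansatz for the scalar. In the shift-symmetric theory $-\kappa$ is the square of the winding of the scalar around the horizon. A nonzero winding, or any other angular dependence of the scalar, forces a circularly symmetric metric to have a second Killing vector. This leaves only one further nontrivial family, (\ref{II}). Together with their boosts and the elementary solutions, the two families exhaust the stationary axisymmetric black holes of the shift-symmetric theory with a regular bifurcate horizon.

These results have the following limits. For $\kappa=1$ we need either a scalar $u$ with zeros or a second scalar. The Birkhoff theorem is proved for a finite Lovelock order and does not cover circularly symmetric scalars. The charged members of the second family are reduced to the ordinary differential equations (\ref{IIeq}), which we have not integrated. The uniqueness theorem does not cover extremal horizons, or scalars which grow with time and are regular only on the future horizon, such as those of \cite{Sur}. Finally, we have not studied stability. Equations (\ref{Eg}) and (\ref{Ephi}) now make it possible to perturb the asymptotically flat and de Sitter black holes of \cite{KZ} directly in three dimensions.

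\end{document}
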